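\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{Amenable Splittings of Coxeter Groups and Uniformly Finite Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\Huf}{H_1^{\rm uf}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}
\maketitle

\begin{abstract}
The uniformly finite homology of a finitely generated group is a
quasi-isometry invariant which, in degree zero, is nonzero exactly
for amenable groups. We determine what it detects in degree one.
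For a finitely presented, non-amenable, exact group, it is nonzero
if and only if the group has an unbounded action on a space with
measured walls, the action on the walls being amenable. For a
Coxeter group, such a measured family of walls can always be
replaced by a single orbit. The result is an analogue of Stallings'
theorem with amenable subgroups in place of finite ones: a Coxeter
group has nonzero first uniformly finite homology if and only if it
virtually splits over an amenable subgroup. This condition can be
read from the presentation diagram. Applications are given to groups
quasi-isometric to Coxeter groups and to $\ell^p$-cohomology.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $(W,S)$ denotes a Coxeter system with $S$ finite. The
subgroups $\langle I\rangle$ for $I\subseteq S$ are {\it special},
and their conjugates are {\it parabolic}. The {\it presentation
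diagram} $\Gamma(W,S)$ is the graph on $S$ in which $s$ and $t$ are
joined when $st$ has finite order. A subset $I$ {\it separates} the
diagram if its complement has at least two components. In that case
$W$ is an amalgamated product of special subgroups over $\langle
I\rangle$, and this splitting is called {\it visual}. We refer to
\cite{DavisBook} for the general theory.

Mihalik and Tschantz \cite{MT} proved that the edge group of any
nontrivial splitting of $W$ contains a conjugate of the edge group
of a visual splitting. Combining this with Stallings' theorem
\cite{Stallings}, they showed that three conditions are equivalent:
$W$ has more than one end, $W$ splits over a finite subgroup, and
$\Gamma(W,S)$ is separated by a set generating a finite subgroup.
The first is geometric, the second algebraic and the third visual.
Our goal is a result of the same form for amenable subgroups. In a
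Coxeter group these are the virtually abelian subgroups, the edge
groups of Mihalik's JSJ decomposition \cite{Mihalik}.

The role of the number of ends is taken by a homology group. For a
finitely presented group $G$, let $\Huf(G)$ be the space of bounded
real 1-cycles on the Cayley 2-complex of $G$, modulo the boundaries
of bounded 2-chains. Chains may have infinite support. This is the
first {\it uniformly finite homology} of Block and Weinberger
\cite{BW}, with real coefficients, and it is a quasi-isometry
invariant. A subgroup $C$ of $G$ has {\it codimension one} if the
quotient of the Cayley graph by $C$ has more than one end.

\begin{theorem}[Main Theorem]\label{main}
If $(W,S)$ is a finitely generated Coxeter system and $W$ is
infinite, the following are equivalent.
\begin{enumerate}
\item $\Huf(W)\neq 0$.
\item $W$ has an amenable subgroup of codimension one.
\item A subgroup of finite index in $W$ splits nontrivially over a
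virtually abelian subgroup.
\item One of the following holds:
\begin{enumerate}
\item $\Gamma(W,S)$ is separated by a set generating a virtually
abelian subgroup;
\item $W$ is virtually abelian;
\item $W$ is the direct product of two special subgroups, one
virtually abelian (possibly trivial) and the other the reflection
group of a compact hyperbolic triangle.
\end{enumerate}
\end{enumerate}
\end{theorem}

Conditions (1)--(3) are commensurability invariants. They are
therefore also equivalent for nontrivial right-angled Artin groups
\cite{DJ}.

Half of the proof applies far beyond Coxeter groups. A {\it wall
space} for $G$ is a measure preserving action of $G$ on a standard
$\sigma$-finite measure space $(\Omega,\mu)$, together with a
measurable set $B$ such that $\mu(B\sd gB)<\infty$ for all $g\in G$.
It is {\it essential} if these numbers are unbounded, and {\it
amenable} if the action is amenable in the sense of Zimmer. An
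amenable subgroup $C$ of codimension one gives an example with
$\Omega=G/C$. A group is {\it exact} if it has a topologically
amenable action on a compact metrizable space \cite{HR}. Coxeter
groups are exact \cite{DrJ}, as are all finitely generated linear
groups \cite{GHW}.

\begin{theorem}\label{general}
Let $G$ be a finitely presented non-amenable group. If $G$ has an
essential amenable wall space, then $\Huf(G)\neq0$. If $G$ is exact,
the converse holds.
\end{theorem}

Block and Weinberger showed that uniformly finite homology vanishes
in degree zero exactly for non-amenable groups. In positive degrees
there are computations for amenable groups by Blank and Diana
\cite{BD}, and for products of trees by Diana and Nowak \cite{DN}.
Bottinelli and Kaiser \cite{BK}, working with integer coefficients,
characterized vanishing in degree one for transitive graphs in terms
of ends, large circuits and an expansion condition. Theorem
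\ref{general} identifies the geometric object responsible for a
failure of expansion.

Splittings over two-ended groups were characterized geometrically by
Papasoglu \cite{Papasoglu}, and certain splittings over coarse
Poincar\'e duality groups by Margolis \cite{Margolis}. Closest to
theorem \ref{main} is the work of Bensaid, Genevois and Tessera
\cite{BGT1,BGT2}. They relate splittings of hyperbolic groups and of
right-angled Artin groups to coarse separation by sets of
subexponential growth. No growth condition is available in our
setting, since an amenable family of walls can consist of sets of
exponential growth, as the horospheres of hyperbolic space do.

Section \ref{walls} reviews wall spaces. In section \ref{proofs} we
prove theorem \ref{general}, and deduce theorem \ref{main} from a
closing result, proposition \ref{closing}. That result is proved in
sections \ref{tech} and \ref{ends}. Amenability attaches a point at
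infinity to each wall. Either this point singles out a proper
parabolic subgroup, and we use induction, or the wall can be cut
along mirrors into finite pieces. Reflecting such a piece in the
mirrors that bound it gives a periodic wall. This last step needs
reflections, and we do not obtain the equivalence of (1) and (2) for
arbitrary finitely presented groups. Section \ref{apps} contains the
applications.

\section{Wall Spaces}\label{walls}

Wall spaces are a form of the spaces with measured walls of Cherix,
Martin and Valette \cite{CMV}. Given one, put
$$A_\omega=\{x\in G:\omega\in xB\},\qquad d(x,y)=\mu(xB\sd yB).$$
Then $A_{g\omega}=gA_\omega$, and $d(x,y)$ is the measure of the set
of $\omega$ for which $A_\omega$ separates $x$ from $y$. Let $\cal
B$ be the complete metric space of measurable sets $B'$ with
$\mu(B\sd B')<\infty$, modulo null sets. A subgroup $H$ is {\it
elliptic} if it fixes a point of $\cal B$. This happens exactly when
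$d$ is bounded on $H$. Indeed, a bounded orbit in the affine Hilbert
space $1_B+L^2(\Omega)$ has an invariant center $u$, and then
$\{u>1/2\}\in\cal B$. So the wall space is essential if and only if
$G$ is not elliptic. We write $(gu)(\omega)=u(g^{-1}\omega)$, and
discard invariant null sets without comment.

The action on $\Omega$ is amenable if there are measurable maps
$\lambda_n:\Omega\to\Prob(G)$ with
$\|\lambda_n(g\omega)-g\lambda_n(\omega)\|_1\to0$ for every $g$ and
almost every $\omega$. Topological amenability asks for continuous
maps and uniform convergence. We use three standard facts
\cite{AR,Kuhn,Zimmer}.
\begin{enumerate}
\item[(A1)] Amenability passes to subgroups, and to any $G$-space
with an equivariant map to $\Omega$ under which null sets have null
preimages. The action on $G/C$ is amenable if and only if $C$ is
amenable.
\item[(A2)] If $\Omega$ is amenable and $K$ is a compact metrizable
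$G$-space, there is a measurable equivariant map
$\Omega\to\Prob(K)$.
\item[(A3)] If $\Omega$ is amenable, $L^2(\Omega)$ is weakly
contained in the regular representation.
\end{enumerate}

Given an equivariant map $\nu:\Omega\to\Prob(K)$, we may replace
$\Omega$ by $\Omega\times K$, with measure
$\int\delta_\omega\otimes\nu(\omega)\,d\mu$, and $B$ by $B\times K$.
This preserves $d$ and amenability, and provides an equivariant map
to $K$ itself. We call this {\it enlarging} $\Omega$.

\begin{lemma}\label{gap}
Suppose $\Omega$ is an amenable wall space for $G$, and $H$ is a
non-amenable subgroup with finite generating set $T$.
\begin{enumerate}
\item $H$ fixes at most one point of $\cal B$.
\item If $\sum_{t\in T}\|tu-u\|_1$ can be made arbitrarily small
with $u\in1_B+L^1(\Omega)$, then $H$ is elliptic.
\item If $\Omega$ is a countable disjoint union of $H$-invariant
sets, on each of which $H$ is elliptic, then $H$ is elliptic.
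\item Every subgroup commuting with $H$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) and (A3), $H$ has no almost invariant vectors in
$L^2(\Omega)$. So there is a constant $a$ with
$$\mu(Y)\leq a\sum_{t\in T}\mu(tY\sd Y)$$
whenever $\mu(Y)<\infty$. This gives (1).

For (2), the sets $B_\theta=\{u>\theta\}$ with $0<\theta<1$ belong
to $\cal B$, and $\int_0^1\mu(tB_\theta\sd
B_\theta)\,d\theta\leq\|tu-u\|_1$. Hence there are $B_n\in\cal B$
with $\sum_t\mu(tB_n\sd B_n)\to0$. Taking $Y=B_m\sd B_n$ shows that
they form a Cauchy sequence, and its limit is fixed.

For (3), replace $B$ by an invariant set on finitely many of the
pieces and apply (2). Finally, if $g$ commutes with $H$, taking
$Y=gB\sd B$ gives $d(1,g)\leq2a\sum_td(1,t)$.
\end{proof}

A wall space is {\it discrete} if $\Omega=G/C$ with counting
measure. It is then determined by the set $A=A_\omega$ for the coset
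$\omega=C$. This can be any $C$-invariant subset of $G$ with
finitely many $C$-orbits of boundary edges in the Cayley graph. The
wall space is essential if and only if $A$ and $G-A$ both contain
infinitely many $C$-orbits. Thus $G$ has a discrete essential
amenable wall space if and only if it has an amenable subgroup of
codimension one.

The Cayley 2-complex $X$ of a finite presentation with generating
set $S$ has an edge $(x,s)$ from $x$ to $xs$ for all $x\in G$ and
$s\in S$, and one free orbit of 2-cells for each relator. We denote
the initial and terminal vertices of an edge $e$ by $\iota e$ and
$\tau e$. Write $\|\cdot\|$ for the $\ell^1$-norm of a real cochain.
For a 1-cochain $b$, let $|b|$ be the infimum of $\|b-\delta f\|$
over all finitely supported functions $f$. The bounded 1-cycles form
the dual of the space of finitely supported 1-cochains with this
seminorm. By the Hahn--Banach and open mapping theorems,
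$\Huf(G)=0$ if and only if there is a constant $\kappa$ such that
\begin{equation}\label{coiso}
|b|\leq\kappa\|\delta b\|\quad
\mbox{for every finitely supported 1-cochain }b.
\end{equation}
Non-amenability of $G$ is the corresponding condition in degree
zero: there is a constant $c$ such that
\begin{equation}\label{cheeger}
\|f\|\leq c\|\delta f\|\quad
\mbox{for every finitely supported function }f.
\end{equation}

Our induction requires a relative notion. Let $\cal J$ be a family
of subsets of the Coxeter generating set $S$. A wall space for $W$
is {\it relative to $\cal J$} if $\langle J\rangle$ is elliptic for
each $J\in\cal J$. Form $\hat X$ from $X$ by coning off the cosets
of these subgroups. That is, for each $J\in\cal J$ add a vertex for
each coset $x\langle J\rangle$, an edge from $x$ to that vertex, and
a triangle on each edge $(x,s)$ with $s\in J$. The complex $\hat X$
is simply connected. Every edge has its initial vertex in $W$ and
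lies on finitely many 2-cells, and $W$ acts freely on the edges with
finitely many orbits. For a set $\hat A$ of vertices, let
$\partial\hat A$ be the set of edges with exactly one endpoint in
$\hat A$.

In a relative wall space, choose a fixed point $B_J\in\cal B$ of
each $\langle J\rangle$. Put $B(x)=xB$ and $B(x\langle
J\rangle)=xB_J$, and let
$$\hat A_\omega=\{v:\omega\in B(v)\},$$
so that $\hat A_\omega\cap W=A_\omega$. Conversely, any equivariant
assignment of sets $B(v)$ to the vertices of $\hat X$, with
differences of finite measure along edges, defines a relative wall
space. In particular, suppose $\hat A$ is $C$-invariant and
$\partial\hat A$ consists of finitely many $C$-orbits. Then
$B(v)=\{gC:v\in g\hat A\}$ defines a discrete wall space relative to
$\cal J$.

\section{Proof of Main Results}\label{proofs}

We prove theorem \ref{general} first. The measure in the second half
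of the proof is obtained in the way a geodesic current is obtained
from long geodesic segments. Bader and Sauer \cite{BS} use a related
limiting argument to derive coboundary inequalities from fixed point
properties on $L^1$-spaces. In any wall space we write
$\chi_s=1_{sB}-1_B$.

\medskip

\noindent{\bf Proof of Theorem \ref{general}:}
Suppose (\ref{coiso}) holds and $\Omega$ is an amenable wall space.
We show that $G$ is elliptic. Let $Q\subset G$ be a finite ball
containing the vertices of the 2-cells based at $1$. The set $Y$ of
those $\omega$ for which $A_\omega$ separates two points of $Q$ has
finite measure. Fix $\epsilon>0$. By amenability and dominated
convergence, there is a measurable $\lambda:\Omega\to\Prob(G)$ with
$$\int_Y\|y\lambda(y^{-1}\omega)-\lambda(\omega)\|\,d\mu<\epsilon
\qquad(y\in Q).$$
After truncating, we may assume each $\lambda(\omega)$ has finite
support. Define finitely supported cochains by
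$$\phi_\omega(x)=\lambda(x^{-1}\omega)(x^{-1}),\qquad
b_\omega(e)=\phi_\omega(\iota e)\,\delta1_{A_\omega}(e).$$
Then $b_{x\omega}(x,s)=\lambda(\omega)(x^{-1})\chi_s(\omega)$, so
$$\sum_xb_{x\omega}(x,s)=\chi_s(\omega),\qquad
\int\|b_\omega\|\,d\mu=\sum_s\|\chi_s\|_1.$$

Let $\sigma$ be a 2-cell based at $1$. The number $\delta
b_{x\omega}(x\sigma)$ vanishes unless $\omega\in Y$. Since
$\delta1_{A_{x\omega}}$ is a cocycle, its absolute value is at most
the sum, over the initial vertices $y$ of the edges of $\sigma$, of
$$|\phi_{x\omega}(xy)-\phi_{x\omega}(x)|=
\big|\big(y\lambda(y^{-1}\omega)-\lambda(\omega)\big)(x^{-1})\big|.$$
Sum over $x$ and $\sigma$, integrate, and use the invariance of
$\mu$. This gives $\int\|\delta b_\omega\|\,d\mu=O(\epsilon)$.

By (\ref{coiso}), we can measurably choose finitely supported
rational valued functions $f_\omega$ with
$$\|b_\omega-\delta f_\omega\|\leq
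\kappa\|\delta b_\omega\|+\epsilon\|b_\omega\|.$$
By (\ref{cheeger}), $\int\|f_\omega\|\,d\mu<\infty$, so the function
$f(\omega)=\sum_xf_{x\omega}(x)$ is integrable. It satisfies
$(sf-f)(\omega)=\sum_x\delta f_{x\omega}(x,s)$. For $u=1_B-f$ we
therefore have
$$\sum_s\|su-u\|_1\leq\int\|b_\omega-\delta f_\omega\|\,d\mu
=O(\epsilon).$$
By lemma \ref{gap}(2), $G$ is elliptic.

Now suppose that $G$ is exact and (\ref{coiso}) fails. Choose
finitely supported 1-cochains $b_n$ with $|b_n|=1$, $\|b_n\|\leq2$
and $\|\delta b_n\|\to0$. Let $K$ be a compact metrizable space with
a topologically amenable action, and fix $k_0\in K$. Put
$$\Omega=K\times\big(2^G-\{\emptyset,G\}\big),\qquad
B=\{(k,A):1\in A\}.$$
The space $\Omega$ is locally compact, and the sets $B\sd gB$ are
compact. So every invariant Radon measure makes it an amenable wall
space.

Call a continuous function $\phi(k,A)$ a {\it test function} if, for
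some finite $Q\subset G$, it depends only on $k$ and $A\cap Q$, and
vanishes when $A\cap Q$ is $\emptyset$ or $Q$. Test functions form a
translation invariant vector lattice containing each $\chi_s$. Every
compactly supported continuous function is a uniform limit of test
functions supported in a fixed compact set.

For each $x\in G$ fix an edge path $\gamma_x$ from $1$ to $x$, and
set $f_{n,g}(x)=b_n(g\gamma_x)$. Every edge loop bounds a finite
2-chain, and $\|\delta b_n\|\to0$. Hence, for any fixed edge path
$\gamma$ from $x$ to $y$,
\begin{equation}\label{paths}
\sum_{g\in G}|f_{n,g}(y)-f_{n,g}(x)-b_n(g\gamma)|\longrightarrow0.
\end{equation}
For a test function $\phi$, define
$$(\Phi_n\phi)(g)=\int_{-\infty}^\infty
\phi\big(g^{-1}k_0,\{f_{n,g}>t\}\big)\,dt.$$
The absolute value of this integral is at most $\|\phi\|_\infty$
times the oscillation of $f_{n,g}$ on $Q$. So $\Phi_n\phi$ is
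finitely supported, with $\ell^1$-norm bounded independently of $n$.
The formula $\mu_n(\phi)=\sum_g(\Phi_n\phi)(g)$ thus defines Radon
measures which are uniformly bounded on compact sets. Pass to a
subsequence converging to a Radon measure $\mu$.

Apply (\ref{paths}) to the path $h\gamma_x$. It shows that, on a
fixed finite set, the functions $x\mapsto f_{n,g}(hx)-f_{n,g}(h)$
and $f_{n,gh}$ differ by amounts whose sum over $g$ tends to zero.
Shifting the variable $t$ by $f_{n,g}(h)$, we obtain
\begin{equation}\label{almost}
\sum_g\big|(\Phi_n(h\phi))(g)-(\Phi_n\phi)(gh)\big|\longrightarrow0.
\end{equation}
In particular, $\mu$ is invariant.

Suppose $G$ fixes $B'\in\cal B$. Then $\phi_0=1_B-1_{B'}$ is
integrable and $\chi_s=s\phi_0-\phi_0$. Approximating $\phi_0$, we
find a test function $\phi$ with
$\sum_s\|\chi_s-s\phi+\phi\|_1<1$. Now
$(\Phi_n\chi_s)(g)=f_{n,g}(s)-f_{n,g}(1)$. So (\ref{paths}) and
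(\ref{almost}) give
$$\limsup_n\|b_n-\delta\Phi_n\phi\|\leq
\lim_n\sum_s\mu_n\big(|\chi_s-s\phi+\phi|\big)<1.$$
This contradicts $|b_n|=1$. Hence the wall space is essential.
$\Box$

\medskip

The next result is proved at the end of section \ref{ends}.

\begin{proposition}\label{closing}
Suppose $(W,S)$ is a finitely generated Coxeter system and $\cal J$
is a family of subsets of $S$. If $W$ has an essential amenable wall
space relative to $\cal J$, then it has a discrete one.
\end{proposition}

We recall what amenability means for Coxeter groups. Their amenable
subgroups are finitely generated and virtually abelian, by the Tits
alternative and the solvable subgroup theorem for CAT(0) groups. A
Coxeter group is itself amenable exactly when its irreducible
factors are finite or affine \cite{DavisBook,Mihalik}. An
irreducible non-amenable Coxeter group has no nontrivial amenable
normal subgroup \cite{Cornulier}.

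\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
Suppose $W$ is virtually ${\mathbb Z}^n$ with $n\geq1$. Then (2),
(3) and (4) hold. In ${\mathbb Z}^n$, the sum of all edges in the
first coordinate direction is a bounded cycle. An invariant mean,
applied to the coefficients of these edges, is nonzero on this cycle
and zero on the boundary of every bounded 2-chain. So (1) holds too.

Assume from now on that $W$ is non-amenable. Theorem \ref{general}
and proposition \ref{closing} show that (1) and (2) are equivalent.
Condition (4) implies (3), since a compact hyperbolic triangle group
is virtually a closed surface group. Condition (3) implies (2),
since the edge group of a nontrivial splitting has codimension one.

Assume (2). We use the algebraic torus theorem of Dunwoody and
Swenson \cite{DS}. It states that a finitely generated group with a
virtually polycyclic subgroup of codimension one is virtually
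polycyclic, or splits nontrivially over a virtually polycyclic
subgroup, or maps onto a non-elementary Fuchsian group with
virtually polycyclic kernel. The first case is excluded. In the
second, (4a) holds by \cite[Theorem 1 and Remark 1]{MT}.

Consider the third case. A non-amenable subgroup of a Fuchsian group
has finite centralizer. So $W=\langle S_1\rangle\times\langle
S_2\rangle$, where $\langle S_1\rangle$ is irreducible and
non-amenable, and $\langle S_2\rangle$ is amenable with finite
image. The factor $\langle S_1\rangle$ meets the kernel trivially,
so it is virtually free or virtually a closed surface group. If it
is virtually free, its diagram is separated by a set $I$ generating
a finite subgroup \cite[Section 5]{MT}, and $I\cup S_2$ gives (4a).
Otherwise we use a theorem of Davis \cite{Davis}: a Coxeter group
which is virtually a closed surface group is the product of a finite
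special subgroup and one whose nerve is a circle. So the diagram of
$\langle S_1\rangle$ is a circuit. If it has three vertices, (4c)
holds. If it has more, two nonadjacent vertices together with $S_2$
give (4a). $\Box$

\begin{example}
Suppose $W$ is irreducible and non-amenable and $\Gamma(W,S)$ is
complete. Then $W$ has property FA, so it has no nontrivial
splitting. Theorem \ref{main} says that $\Huf(W)\neq0$ when $|S|=3$,
and that $\Huf(W)=0$ when $|S|\geq4$, whatever the labels.
\end{example}

\begin{example}
Let $W$ be right-angled, with diagram the complete bipartite graph
$K_{m,n}$ for $m,n\geq2$. The minimal separating sets are the two
sides. So $\Huf(W)=0$ exactly when $m,n\geq3$. This group is
quasi-isometric to a product of two trees, and the answer agrees
with \cite{DN}.
\end{example}

\section{Technical Results}\label{tech}

The fixed set of a reflection in the Davis complex will be called a
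{\it mirror}. It divides $W$ into two convex {\it half-spaces}, and
the word distance between two elements is the number of mirrors
separating them. Two mirrors {\it cross} if all four intersections
of their half-spaces are nonempty. For distinct mirrors this is
equivalent to meeting in the Davis complex.

A {\it room} is $W$ itself, a half-space, or the intersection of two
half-spaces which have distinct mirrors and disjoint complements. We
consider two kinds of pairs $(D,R)$:
\begin{itemize}
\item $D$ is a room, and $R$ is the set of reflections in the zero,
one or two mirrors bounding it;
\item $R\subseteq S$, and $D$ is the set of shortest representatives
of the cosets $\langle R\rangle x$.
\end{itemize}
In both cases $D$ is convex and meets each orbit of $\langle
R\rangle$ exactly once. Moreover, if $x\in D$ and $s\in S$, then
either $xs\in D$ or $xs=rx$ for some $r\in R$. For a room, $\langle
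R\rangle$ is trivial, of order two or infinite dihedral. Let $\hat
D$ consist of $D$ and those cone vertices of $\hat X$ whose cosets
meet $D$.

\begin{lemma}\label{domain}
The set $\hat D$ meets each $\langle R\rangle$-orbit of vertices of
$\hat X$ exactly once. The stabilizer in $\langle R\rangle$ of $v\in
\hat D$ is generated by the elements of $R$ fixing $v$.
\end{lemma}

\begin{proof}
Every orbit meets $\hat D$, and only cone vertices need further
attention. Let $v\in\hat D$ correspond to a coset $Q$ of $\langle
J\rangle$, and let $R_v$ be the set of elements of $R$ fixing $v$.
If $x\in Q\cap D$, $s\in J$ and $xs=rx$ with $r\in R$, then $r\in
R_v$. Induction along paths in $Q$ gives $Q=\langle R_v\rangle(Q\cap
D)$. So if $p\in\langle R\rangle$ and $pQ$ meets $D$, then
$p\in\langle R_v\rangle$. This proves both statements.
\end{proof}

Note also that the edges with initial vertex in $D$ represent each
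$\langle R\rangle$-orbit of edges once. Such an edge either ends in
$\hat D$ or joins $x$ to $rx$ for some $r\in R$.

The following is the inductive step for proposition \ref{closing}.

\begin{proposition}\label{induced}
Suppose $W$ is non-amenable, $I\subset S$, and $P=\langle I\rangle$.
Assume proposition \ref{closing} holds for $(P,I)$ and all families
of subsets of $I$. If an essential amenable wall space $\Omega$ for
$W$, relative to $\cal J$, has a measurable equivariant map to
$W/P$, then $W$ has a discrete essential amenable wall space
relative to $\cal J$.
\end{proposition}

\begin{proof}
Let $\Omega_0$ be the preimage of the coset $P$, and put
$F(v)=B(v)\cap\Omega_0$. Then $(\Omega_0,F(1))$ is an amenable wall
space for $P$. Let ${\cal B}_0$ be its metric space of sets, so that
$F$ is a $P$-equivariant map from the vertices of $\hat X$ to ${\cal
B}_0$. Give an edge $e$ the length $l(e)=\mu(F(\iota e)\sd F(\tau
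e))$. Take $D$ as above, with $R=I$. The sets $x^{-1}\Omega_0$ for
$x\in D$ partition $\Omega$, so
\begin{equation}\label{summable}
\sum_{\iota e\in D}l(e)=\sum_{\iota e=1}\mu(B\sd B(\tau e))<\infty.
\end{equation}

Regard $\hat D$ as a connected full subgraph of $\hat X$, and let
$D_n$ be the set of elements of $D$ of word length at most $n$. Only
finitely many edges meet $D_n$, so $\hat D-D_n$ has finitely many
components. For a component $U$, let $I(U)$ be the set of $r\in I$
which fix a cone vertex of $U$ or satisfy $rx=xs$ for some $x\in
U\cap D$ and $s\in S$.

By an {\it end} we mean a nested sequence $\varepsilon=(U_n)$ of
such components, one for each $n$. The sets $I(U_n)$ decrease, and
so are eventually equal to some $I(\varepsilon)$. By
(\ref{summable}) the diameter of $F(U_n)$ tends to zero, so these
sets converge to a point $F(\varepsilon)\in{\cal B}_0$. An element
of $I(\varepsilon)$ either fixes a point of $F(U_n)$ or moves one by
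$l(e)$, for an edge with $\iota e\in D-D_n$. Hence $\langle
I(\varepsilon)\rangle$ fixes $F(\varepsilon)$.

For large $n$, every component $U$ has $I(U)\subseteq
I(\varepsilon)$ for some end $\varepsilon$. Indeed, failure of this
property passes from $U$ to the components containing it at earlier
stages. So if it failed for arbitrarily large $n$, K\"onig's lemma
would give an end $\varepsilon$ with $I(U_n)\not\subseteq
I(\varepsilon)$ for all $n$, which is absurd.

\smallskip

{\it Case 1: $P$ is not elliptic on $\Omega_0$.} Fix a large $n$.
Then $\Omega_0$ is essential and relative to the family of sets
$I(U)$. By hypothesis there is a discrete essential amenable wall
space $(P/C,B')$ in which each $\langle I(U)\rangle$ fixes a set
$B'_U$ at finite distance from $B'$. For $p\in P$ define
$$F'(px)=pB'\quad(x\in D_n),\qquad F'(pv)=pB'_U\quad(v\in U).$$
This is well defined by lemma \ref{domain}. An edge starting in $D$
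has the same value of $F'$ at both endpoints unless it meets $D_n$,
and then the two values differ by a finite set. Hence the
$C$-invariant set $\hat A=\{v:C\in F'(v)\}$ has finitely many
$C$-orbits of boundary edges. Both $\hat A\cap P$ and $P-\hat A$
contain infinitely many $C$-orbits. So $\hat A$ defines the required
wall space.

\smallskip

{\it Case 2: $P$ fixes a point $F_0\in{\cal B}_0$.} Call an end {\it
deep} if every $U_n\cap D$ is infinite. Suppose first that there is
a deep end $\varepsilon$ with $C=\langle I(\varepsilon)\rangle$
amenable, and that either $C\neq P$ or there is a second deep end.
Choose $n$ so that $I(U_n)=I(\varepsilon)$, and so that the second
end, if present, lies in another component. Put $\hat A=CU_n$. By
lemma \ref{domain}, $\hat A$ misses $p\hat D$ for $p\in P-C$, and
every edge of $\partial\hat A$ is a $C$-translate of an edge meeting
$D_n$. The set $\hat A\cap W$ contains infinitely many $C$-orbits.
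So does its complement, which contains either $p(U_n\cap D)$ with
$p\notin C$ or the group elements of the other component. Again
$\hat A$ defines the required wall space.

If there is no such end, we claim that $F_0$ can be chosen with
$F(\varepsilon)=F_0$ for every deep end. If some deep end has
$\langle I(\varepsilon)\rangle$ amenable, then it is the only deep
end and $I(\varepsilon)=I$, so we take $F_0=F(\varepsilon)$.
Otherwise the claim follows from lemma \ref{gap}(1). Any sequence of
distinct elements of $D$ has a subsequence converging to a deep end.
So $h(x)=\mu(F(x)\sd F_0)$ tends to zero as $x$ tends to infinity in
$D$.

For $\theta>0$ and $x\in W$, let $u_x$ be the radial projection of
$1_{F(x)}$ to the ball of radius $\theta$ about $1_{F_0}$ in
$1_{F_0}+L^1(\Omega_0)$. The map $x\mapsto u_x$ is $P$-equivariant,
so the formula $u(x^{-1}\omega)=u_x(\omega)$, for
$\omega\in\Omega_0$, defines a function on $\Omega$. Only finitely
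many $x\in D$ have $h(x)>\theta$, and hence $u\in1_B+L^1(\Omega)$.
Radial projection is 2-Lipschitz, so
$$\sum_s\|su-u\|_1=\sum_s\sum_{x\in D}\|u_{xs}-u_x\|_1
\leq2\sum_{\iota e\in D}\min(l(e),\theta).$$
By (\ref{summable}) this tends to zero with $\theta$. Lemma
\ref{gap}(2) now makes $W$ elliptic, contrary to hypothesis.
\end{proof}

We turn to points at infinity. Fix a torsion-free normal subgroup of
finite index in $W$, and call its orbits on the set of mirrors {\it
colors}. There are finitely many colors, and $W$ permutes them.
Distinct mirrors of the same color are disjoint \cite[Lemma 1]{DrJ}.
So the mirrors of color $i$ are the edges of a tree ${\cal T}_i$,
whose vertices are the pieces into which they divide $W$.

An element of $W$ chooses a half-space of every mirror. Let
$\overline W$ be the closure of $W$ in the compact space of all such
choices (compare \cite{CL}). For $\xi\in\overline W$, the {\it near
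side} of a mirror is the half-space not chosen by $\xi$. Let
$N(\xi)$ be the set of mirrors with $1$ on the near side, and let
$N_i(\xi)$ consist of those of color $i$. The sets $N(g\xi)$ and
$gN(\xi)$ differ by finitely many mirrors.

If $\xi\notin W$ then $N(\xi)$ is infinite. Indeed, geodesics from
$1$ to elements approaching $\xi$ subconverge to a ray, and every
mirror crossed by this ray is in $N(\xi)$. Whenever $N_i(\xi)$ is
infinite, it is the edge set of a ray in ${\cal T}_i$, and so
determines an end of that tree. Parabolic subgroups are closed under
intersection, and chains of them have bounded length. So in this
situation there is a smallest parabolic subgroup $P(\xi,i)$
containing the reflections in all but finitely many mirrors of
$N_i(\xi)$. It is infinite and depends equivariantly on $(\xi,i)$.

Define the Busemann function of $\xi$ by
$$\beta_\xi(x)=\ell(x)-2\,\#\{M\in N(\xi):
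M\mbox{ separates $1$ from $x$}\},$$
where $\ell$ is word length. It is the limit of
$\ell(x^{-1}y)-\ell(y)$ as $y\to\xi$. Hence
$\beta_{g\xi}(gx)-\beta_\xi(x)$ does not depend on $x$.

We need the grid lemma of Caprace and Przytycki, published in
\cite[Lemma 2.8]{CM}. It provides a constant $n_0$, depending only
on $(W,S)$, with the following property. Suppose we have two
strictly nested sequences of half-spaces, each with more than
$2n_0+1$ terms, and every mirror of the first crosses every mirror
of the second. Let $P_1$ and $P_2$ be the parabolic closures of the
two sets of reflections. Let $P_1'$ be the parabolic closure
obtained from the first sequence after deleting $n_0$ terms from
each end. Then either $P_1$ is affine, or the parabolic closure of
$P_1'\cup P_2$ is the direct product $P_1'\times P_2$.

\begin{lemma}\label{proper}
Suppose $W$ is irreducible and non-amenable, $N_i(\xi)$ is infinite,
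and $P(\xi,i)=W$. If $H$ is the near side of a mirror of color $i$,
then $\{x\in H:\beta_\xi(x)\leq t\}$ is finite for every $t$.
\end{lemma}

\begin{proof}
List $N_i(\xi)$ in order as $M_1,M_2,\ldots$. Since $H$ is contained
in the near side of some $M_k$, we may assume it equals that near
side. It suffices to show that only finitely many mirrors of
$N(\xi)$ separate $1$ from a point of $H$. If not, there is an
infinite nested sequence $L_1,L_2,\ldots$ of them, all of one color.

For fixed $m\geq k$, the mirror $L_j$ crosses $M_m$ when $j$ is
large. The intersection of their near sides contains $1$. The
intersection of their far sides contains the elements close to
$\xi$. Some point of $H$ is on the far side of $L_j$ and the near
side of $M_m$. Finally, any fixed element on the far side of $M_m$
is on the near side of $L_j$ for large $j$.

Since $P(\xi,i)=W$, we can choose $m>k+2n_0$ so that the reflections
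in $M_{k+n_0},\ldots,M_{m-n_0}$ have parabolic closure $W$. Apply
the grid lemma to $M_k,\ldots,M_m$ and a long sequence of mirrors
$L_j$ crossing all of them. Here $P_1=P_1'=W$ is not affine and
$P_2\neq1$, so neither alternative is possible.
\end{proof}

\section{Ends}\label{ends}

In this section we treat the case $P(\xi,i)=W$. We show that the
image of a wall in ${\cal T}_i$ has at most two ends, and use this
to divide the wall among rooms. The next lemma explains why rooms
are useful.

\begin{lemma}\label{room}
Suppose $W$ is non-amenable and has no discrete essential amenable
wall space relative to $\cal J$. Let $\hat A$ be a set of vertices
of $\hat X$, and let $D$ be a room. If the set $E$ of edges of
$\partial\hat A$ with initial vertex in $D$ is finite, then
$$\min\big(\#(D\cap\hat A),\ \#(D-\hat A)\big)\leq c\,\#E,$$
where $c$ is the constant in (\ref{cheeger}).
\end{lemma}

\begin{proof}
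Let $C=\langle R\rangle$ be the reflection group of the room, and
put $\hat A'=C(\hat A\cap\hat D)$. By lemma \ref{domain}, an edge of
$\partial\hat A'$ which starts in $D$ belongs to $E$. So $\hat A'$
defines a discrete amenable wall space relative to $\cal J$. This
wall space is not essential, and hence one of $D\cap\hat A$ and
$D-\hat A$ is finite. Call that set $Y$.

If $C$ is finite, apply (\ref{cheeger}) to the indicator function of
$CY$. If $C$ is infinite dihedral, let $C_n$ be its ball of radius
$n$ with respect to $R$. A boundary edge of $C_nY$ in $X$ either
lies in $C_nE$, or joins $py$ to $pry$, where $y\in Y$, $r\in R$,
and exactly one of $p$ and $pr$ is in $C_n$. The number of edges of
the second kind is bounded independently of $n$. Apply
(\ref{cheeger}), divide by $\#C_n$, and let $n\to\infty$.
\end{proof}

We use the mass transport principle (see \cite{BLPS}). If
$f(\omega,x,y)\geq0$ is measurable and invariant under the diagonal
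action of $W$, then invariance of $\mu$ gives
$$\int\sum_yf(\omega,1,y)\,d\mu=\int\sum_xf(\omega,x,1)\,d\mu.$$
One thinks of $f(\omega,x,y)$ as a mass sent from $x$ to $y$. The
count of ends below is in the spirit of Adams' theorem on trees and
amenable equivalence relations \cite{Adams}.

\begin{proposition}\label{regular}
Suppose $W$ is irreducible and non-amenable, and $\Omega$ is an
essential amenable wall space relative to $\cal J$. Suppose there
are measurable equivariant choices of $\xi(\omega)\in\overline W$
and of a color $i(\omega)$, with $N_i(\xi)$ infinite and
$P(\xi,i)=W$. Then $W$ has a discrete essential amenable wall space
relative to $\cal J$.
\end{proposition}

\begin{proof}
Assume it has none, so that lemma \ref{room} applies. We will show
that $W$ is elliptic.

\smallskip

{\it Step 1: reduction to connected walls.} Call two edges of
$\partial\hat A_\omega$ adjacent if they lie on a common 2-cell. A
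component for this relation meets the boundary of each 2-cell an
even number of times. As $\hat X$ is simply connected, it equals
$\partial\hat A'$ for exactly two complementary sets $\hat A'$.

Consider the space of all such pairs $(\omega,\hat A')$, with
counting measure on the fibers over $\Omega$. To a vertex $v$ assign
the set of pairs with $v\in\hat A'$. The measure of the difference
along each edge is doubled, so this is a wall space relative to
$\cal J$. It is amenable by (A1). It is essential, because a path
which crosses $\partial\hat A_\omega$ an odd number of times crosses
some component an odd number of times. We may therefore assume that
$\partial\hat A_\omega$ is always nonempty and connected.

Let $Z=Z_\omega$ be the set of elements of $W$ which lie on an edge
of $\partial\hat A_\omega$, or on a 2-cell containing such an edge.
Then $Z$ spans a connected subgraph of $X$, and
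$$m=\mu\{\omega:1\in Z_\omega\}<\infty.$$
Let ${\cal T}_\omega$ be the image of $Z$ in ${\cal T}_{i(\omega)}$.
It is a subtree. For a vertex $V$ of this subtree, put $Z_V=Z\cap
V$. The {\it parent} of $V$ is its neighbor in the direction of the
end determined by $\xi$.

\smallskip

{\it Step 2: each $Z_V$ is finite.} The set $V$ lies on the near
side of the mirror between it and its parent. By lemma \ref{proper},
$\beta_\xi$ attains its minimum over $Z_V$ on a finite nonempty set.
Let each point of $Z_V$ distribute mass $1$ evenly over that set.
The integral of the mass sent by $1$ is $m$, so almost everywhere
each point receives finite mass. Hence each $Z_V$ is finite, and
${\cal T}_\omega$ is locally finite.

The same argument, applied to all of $Z$, shows that $Z$ is finite
if it lies on the near side of a mirror of color $i$. So when $Z$ is
infinite, ${\cal T}_\omega$ contains the parent of each of its
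vertices.

\smallskip

{\it Step 3: ${\cal T}_\omega$ has at most two ends.} Let $L$ be the
set of vertices with infinitely many descendants in ${\cal
T}_\omega$. Each vertex of $L$ has its parent in $L$ and, by local
finiteness, at least one child in $L$. For $V\in L$ with parent
$V'$, let each point of $Z_V$ distribute mass $1/\#Z_V$ evenly over
$Z_{V'}$. If $V$ has $k$ children in $L$, then a point of $Z_V$
sends $1/\#Z_V$ and receives $k/\#Z_V$. The two integrals are equal
and at most $m$, so $k=1$ almost everywhere. Any two rays toward the
end of $\xi$ merge, and therefore $L$ is empty or is the vertex set
of a line.

\smallskip

{\it Step 4: division into rooms.} For each $n$ we define an
equivariant family ${\cal D}_n(\omega)$ of disjoint rooms, each
meeting $Z$ in a finite set.
\begin{itemize}
\item If $Z$ is finite, take the single room $W$.
\item If $L$ is a line, take the rooms between consecutive mirrors
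along that line. They partition $W$. The part of ${\cal T}_\omega$
in such a room consists of one vertex of $L$ and finitely many
finite subtrees.
\item If $Z$ is infinite and $L$ is empty, every near side of color
$i$ meets $Z$ in a finite set. Take those near sides which are
maximal subject to containing at most $n$ points of $Z$. Near sides
of one color are nested or disjoint, and those along a ray toward
$\xi$ exhaust $W$. So the maximal ones are disjoint, and they cover
every near side containing at most $n$ points of $Z$.
\end{itemize}
In every case the union of the rooms in ${\cal D}_n(\omega)$
increases to $W$. Moreover, any two of the rooms, for any values of
$n$, lie in a common room meeting $Z$ in a finite set.

Rooms are infinite, because $W$ is not virtually cyclic. So by lemma
\ref{room}, applied to these common rooms, either $D\cap A_\omega$
is finite for all $D\in\bigcup_n{\cal D}_n(\omega)$, or $D-A_\omega$
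is finite for all of them. On the invariant set where the second
alternative holds, replace each $B(v)$ by its complement. This
changes neither $d$ nor $Z$. With $c'=c(\#S+\#{\cal J})$, lemma
\ref{room} now gives
$$\#(D\cap A_\omega)\leq c'\,\#(D\cap Z_\omega)
\qquad(D\in{\cal D}_n(\omega)).$$
Let each point of $D\cap A_\omega$ distribute mass $1$ evenly over
$D\cap Z_\omega$. No point receives more than $c'$, so
$$\mu\{\omega\in B:1\mbox{ lies in a room of }{\cal D}_n(\omega)\}
\leq c'm.$$
Letting $n\to\infty$ gives $\mu(B)\leq c'm$. Thus $d$ is bounded, a
contradiction.
\end{proof}

\noindent{\bf Proof of Proposition \ref{closing}:}
We use induction on $\#S$. Two observations about products are
needed. First, $d$ is bounded on a product of subgroups if it is
bounded on each of them. Second, suppose $W=\langle
S_1\rangle\times\langle S_2\rangle$ with $\langle S_2\rangle$
amenable. Then a discrete essential amenable wall space for $\langle
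S_1\rangle$, relative to the sets $J\cap S_1$, is one for $W$
relative to $\cal J$, with $\langle S_2\rangle$ acting trivially.

Suppose $W$ is amenable. Some irreducible factor $\langle
S_1\rangle$ is not elliptic. It is therefore affine, and $S_1$ is
contained in no $J\in\cal J$. So the groups $\langle J\cap
S_1\rangle$ are finite, and hence elliptic in every wall space. An
infinite virtually abelian group has a subgroup of codimension one,
and the second observation finishes this case.

Suppose $W$ is non-amenable and reducible. Write $W=\langle
S_1\rangle\times\langle S_2\rangle$, with both factors proper and
the first non-amenable. By lemma \ref{gap}(4), $\langle S_2\rangle$
is elliptic, so $\langle S_1\rangle$ is not. By the same lemma,
$\langle S_2\rangle$ must then be amenable. Apply the inductive
hypothesis to $\langle S_1\rangle$ and use the second observation.

Finally, suppose $W$ is irreducible and non-amenable. Using (A2),
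enlarge $\Omega$ to obtain an equivariant map
$\xi:\Omega\to\overline W$. By lemma \ref{gap}(3), we may restrict
to an essential piece of any countable invariant partition. If $\xi$
takes its values in $W$, apply proposition \ref{induced} with
$I=\emptyset$. Otherwise we may assume that it never does. Enlarge
$\Omega$ again, using the uniform measure on the colors $i$ with
$N_i(\xi)$ infinite. We may then assume that the conjugacy class of
$P(\xi,i)$ is constant. If $P(\xi,i)=W$, apply proposition
\ref{regular}.

In the remaining case, $P(\xi,i)$ is conjugate to an infinite proper
special subgroup $P_0$. So $\Omega$ maps equivariantly to the coset
space of the normalizer of $P_0$. Let $\langle I_0\rangle$ be the
product of the infinite irreducible factors of $P_0$, and let
$I_0^\perp$ be the set of elements of $S-I_0$ commuting with $I_0$.
The normalizer of $P_0$ normalizes $\langle I_0\rangle$. By a
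theorem of Deodhar (see \cite[Lemma 2.1]{CM}), the normalizer of
$\langle I_0\rangle$ is $\langle I\rangle$, where $I=I_0\cup
I_0^\perp$. Since $W$ is irreducible, $I\neq S$. Proposition
\ref{induced} and the inductive hypothesis complete the proof.
$\Box$

\section{Final Applications}\label{apps}

Call an infinite Coxeter group {\it rigid over amenable subgroups}
if it fails the visual condition (4) of theorem \ref{main}. A group
quasi-isometric to such a Coxeter group comes with no diagram and no
reflections. The diagram nevertheless restricts its splittings.

\begin{corollary}
Suppose a finitely generated group $G$ is quasi-isometric to a
Coxeter group which is rigid over amenable subgroups. Then $G$ has
no amenable subgroup of codimension one. In particular, no subgroup
of finite index in $G$ splits nontrivially over an amenable
subgroup.
\end{corollary}

\begin{proof}
By theorem \ref{main} and quasi-isometry invariance, $G$ is finitely
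presented and non-amenable, with $\Huf(G)=0$. Apply the first
statement of theorem \ref{general}.
\end{proof}

Mackay \cite{Mackay} proved that a one-ended hyperbolic group whose
boundary has no local cut points has conformal dimension greater
than one. For hyperbolic groups, the first $\ell^p$-cohomology is
nonzero when $p$ exceeds the conformal dimension \cite{BP}. So the
next result is a form of Mackay's theorem which does not require
hyperbolicity.

\begin{theorem}\label{lp}
Suppose $G$ is finitely presented and non-amenable with $\Huf(G)=0$;
for instance, $G$ may be a Coxeter group which is rigid over
amenable subgroups. Then there is $p_0>1$ such that the first
$\ell^p$-cohomology of $G$ vanishes for $1<p<p_0$. That is, every
function $f$ on $G$ with $\delta f\in\ell^p$ is the sum of a
constant and an $\ell^p$ function.
\end{theorem}

\begin{proof}
Take $1<p\leq2$. Implied constants below depend only on the
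presentation. Since $G$ is non-amenable, $\delta(\ell^pG)$ is
closed. After adding an $\ell^p$ function, we may therefore assume
that $f$ minimizes $E=\sum_e|\delta f(e)|^p$ in $f+\ell^pG$. Then
$z=|\delta f|^{p-1}{\rm sign}(\delta f)$ is a 1-cycle. Suppose
$E>0$.

Put $\theta=4\,\#S$ and
$$m(x)=\sup_e\theta^{-{\rm dist}(x,\iota e)}|\delta f(e)|,\qquad
w=m^{p-1}.$$
Then $\sum_xm(x)^p\leq2E$. If $x$ and $y$ lie on a common edge or
2-cell, then $w(x)/w(y)=1+O(p-1)$. Define $b(e)=w(\iota e)\delta
f(e)$ and $z'(e)=z(e)/w(\iota e)$. We have
$$\|b\|=O(E),\qquad\|z'\|_\infty\leq1,\qquad\langle b,z'\rangle=E.$$
Since $\delta f$ is a cocycle and $z$ is a cycle, we also have
$$\|\delta b\|=O((p-1)E),\qquad\|\partial z'\|_\infty=O(p-1).$$
Inequality (\ref{coiso}) extends by continuity to summable cochains.
So there is a finitely supported $u$ with $\|b-\delta
u\|=O((p-1)E)$, and (\ref{cheeger}) gives $\|u\|=O(E)$. Hence
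$$E=\langle b-\delta u,z'\rangle+\langle u,\partial z'\rangle
=O((p-1)E).$$
This is impossible when $p$ is close to $1$. For such $p$ we
conclude that $E=0$, so that $f$ is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} S. Adams, Trees and amenable equivalence relations,
{\it Ergodic Theory Dynam. Systems} 10 (1990).

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault, {\it Amenable
Groupoids}, Monogr. Enseign. Math. 36, 2000.

\bibitem{BS} U. Bader and R. Sauer, Waist inequalities and the
Kazhdan property, preprint, 2024.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm,
Group-invariant percolation on graphs, {\it Geom. Funct. Anal.} 9
(1999).

\bibitem{BGT1} O. Bensaid, A. Genevois and R. Tessera, Coarse
separation and splittings in hyperbolic groups, arXiv:2603.17852.

\bibitem{BGT2} O. Bensaid, A. Genevois and R. Tessera, Coarse
separation and splittings in right-angled Artin groups I:
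applications to coarse embeddings, arXiv:2603.24706.

\bibitem{BD} M. Blank and F. Diana, Uniformly finite homology and
amenable groups, arXiv:1309.6097.

\bibitem{BW} J. Block and S. Weinberger, Aperiodic tilings, positive
scalar curvature and amenability of spaces, {\it J. Amer. Math.
Soc.} 5 (1992).

\bibitem{BK} R. Bottinelli and T. Kaiser, The first uniformly finite
homology group with coefficients in $\mathbb Z$ and a
characterisation of its vanishing in the transitive case,
arXiv:2001.04857.

\bibitem{BP} M. Bourdon and H. Pajot, Cohomologie $\ell_p$ et
espaces de Besov, {\it J. Reine Angew. Math.} 558 (2003).

\bibitem{CL} P.-E. Caprace and J. L\'ecureux, Combinatorial and
group-theoretic compactifications of buildings, {\it Ann. Inst.
Fourier} 61 (2011).

\bibitem{CM} P.-E. Caprace and T. Marquis, Open subgroups of locally
compact Kac--Moody groups, arXiv:1108.4934.

\bibitem{CMV} P.-A. Cherix, F. Martin and A. Valette, Spaces with
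measured walls, the Haagerup property and property (T), {\it Ergodic
Theory Dynam. Systems} 24 (2004).

\bibitem{Cornulier} Y. de Cornulier, Semisimple Zariski closure of
Coxeter groups, {\it J. Group Theory} 12 (2009).

\bibitem{Davis} M. Davis, The cohomology of a Coxeter group with
group ring coefficients, {\it Duke Math. J.} 91 (1998).

\bibitem{DavisBook} M. Davis, {\it The Geometry and Topology of
Coxeter Groups}, Princeton University Press, 2008.

\bibitem{DJ} M. Davis and T. Januszkiewicz, Right-angled Artin
groups are commensurable with right-angled Coxeter groups, {\it J.
Pure Appl. Algebra} 153 (2000).

\bibitem{DN} F. Diana and P. Nowak, Eilenberg swindles and higher
large scale homology of products of trees, arXiv:1409.5219.

\bibitem{DrJ} A. Dranishnikov and T. Januszkiewicz, Every Coxeter
group acts amenably on a compact space, {\it Topology Proc.} 24
(1999).

\bibitem{DS} M. Dunwoody and E. Swenson, The algebraic torus
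theorem, {\it Invent. Math.} 140 (2000).

\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger, The Novikov
conjecture for linear groups, {\it Publ. Math. IH\'ES} 101 (2005).

\bibitem{HR} N. Higson and J. Roe, Amenable group actions and the
Novikov conjecture, {\it J. Reine Angew. Math.} 519 (2000).

\bibitem{Kuhn} M. G. Kuhn, Amenable actions and weak containment of
certain representations of discrete groups, {\it Proc. Amer. Math.
Soc.} 122 (1994).

\bibitem{Mackay} J. Mackay, Spaces and groups with conformal
dimension greater than one, {\it Duke Math. J.} 153 (2010).

\bibitem{Margolis} A. Margolis, Quasi-isometry invariance of group
splittings over coarse Poincar\'e duality groups, arXiv:1702.04225.

\bibitem{Mihalik} M. Mihalik, JSJ-decompositions of Coxeter groups
over virtually abelian splittings, arXiv:0804.3963.

\bibitem{MT} M. Mihalik and S. Tschantz, Visual decompositions of
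Coxeter groups, {\it Groups Geom. Dyn.} 3 (2009).

\bibitem{Papasoglu} P. Papasoglu, Quasi-isometry invariance of group
splittings, {\it Ann. of Math.} 161 (2005).

\bibitem{Stallings} J. Stallings, {\it Group Theory and
Three-Dimensional Manifolds}, Yale University Press, 1971.

\bibitem{Zimmer} R. Zimmer, {\it Ergodic Theory and Semisimple
Groups}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
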